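\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Scaling limits of restricted exchangeable hierarchies\\ via a shift coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Winkel that restricted exchangeable hierarchies, suitably rescaled, converge to self-similar continuum random trees in which they embed. The proof couples the hierarchy with an exchangeable one by shifting the partitions that drive it. It yields almost sure convergence in place of convergence in probability, and needs no logarithmic moment condition. It also proves a conjecture of Pitman and Winkel on the $(\alpha,\theta)$-model for all $\theta>0$.

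\emph{AMS subject classifications: 60G09, 60J80.\newline
Keywords: Restricted exchangeability, hierarchy, fragmentation, continuum random tree, coupling}
\end{abstract}

\section{Introduction}

This paper gives a short proof of the scaling limit theorem of Chen and Winkel \cite[Theorem 7]{CW}, and of the embedding theorem \cite[Theorem 6]{CW} in terms of which it is stated. The proofs use no result of \cite{CW} and no earlier scaling limit for trees.

\subsection{Motivating example: trees that single out their first labels}

In Ford's alpha model \cite{Ford}, a rooted binary tree grows one labelled leaf at a time. Each new leaf is attached to an edge chosen with weight $1-\alpha$ if the edge ends in a leaf, and with weight $\alpha$ otherwise. Unless $\alpha=1/2$, the labels are not exchangeable. However, the probability of a given split of the labels at the first branch point depends only on the block sizes and on whether $1$ and $2$ stay together. The same holds in the alpha-gamma model \cite{CFW}. Discarding the two smallest labels therefore makes a split exchangeable. We will apply this observation at all branch points simultaneously.

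\subsection{Restricted exchangeable dislocation measures and hierarchies}\label{secsetting}

Let $\cP$ be the set of partitions of $\bN$. Write $\Pi|_n$ for the restriction of $\Pi\in\cP$ to $[n]=\{1,\ldots,n\}$, and $\one_B$ for the one-block partition of $B$. For a partition $\pi$ of $[n]$, put $\cP^\pi=\{\Pi\colon\Pi|_n=\pi\}$, and abbreviate $\cP^j=\cP^{\{[j],\{j+1\}\}}$. Let $S^\downarrow$ be the set of sequences $s_1\ge s_2\ge\cdots\ge0$ with sum at most $1$, and $\kappa_\fs$ Kingman's paintbox for $\fs\in S^\downarrow$. When $\sum_is_i=1$, this is the law of the partition into colour classes when the integers independently receive colour $i$ with probability $s_i$.

Following \cite{CW}, take measures $\nu_j$, $j\ge1$, on $S^\downarrow$ that charge neither $(0,0,\ldots)$ nor $(1,0,\ldots)$, and set
\begin{equation}\label{kappa}
\kappa=\sum_{j\ge1}\int_{S^\downarrow}\kappa_\fs(\cdot\cap\cP^j)\,\nu_j(d\fs),\qquad
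\nu(d\fs)=\sum_{j\ge1}\sum_{i\ge1}s_i^j(1-s_i)\,\nu_j(d\fs).
\end{equation}
We assume throughout that
\begin{equation}\label{standing}
\lambda_n:=\kappa(\Pi|_n\neq\one_{[n]})<\infty\ \mbox{ for all }n,\qquad
\nu\Big(\sum_is_i<1\Big)=0,\qquad 0<\int(1-s_1)\,\nu(d\fs)<\infty.
\end{equation}
Then $\kappa$ is a \emph{restricted exchangeable} (RE) \emph{dislocation measure}.

The \emph{$\kappa$-fragmentation} is the $\cP$-valued process $(F(t),t\ge0)$ whose restriction $F|_n$ is the following Markov chain. It starts from $\one_{[n]}$. For each partition $\pi\ne\one_{[k]}$ of $[k]$, each block $B$ of size $k$ splits at rate $\kappa(\cP^\pi)$ into the image of $\pi$ under the increasing bijection $[k]\to B$.

Let $T_n$ consist of all blocks visited by $F|_n$, the singletons of $[n]$, and $\varnothing$. This is the labelled Markov branching tree with splitting rules $\kappa(\cP^\pi)/\lambda_k$, where a block of size $k$ with $\lambda_k=0$ falls into singletons. As in \cite{CW}, the \emph{RE hierarchy} with dislocation measure $\kappa$ is specified by its restrictions $(T_n,n\ge1)$. Joining each set to its maximal non-empty strict subsets, and the root $\varnothing$ to $[n]$, by segments of unit length gives a rooted metric tree $T_n^\circ$.

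\subsection{Embedding and convergence to continuum random trees}

Let $\cT_{(\alpha,\nu)}$ be the self-similar continuum random tree (CRT) of Haas and Miermont \cite{HM04}; we recall it in Section \ref{secfacts}. For a point $v$ of a rooted tree $\cT$, let $\cT^v$ be the subtree above $v$. Points $\Sigma_i\in\cT$, $i\ge1$, \emph{embed} the hierarchy if, for every $n$, the sets $\{i\in[n]\colon\Sigma_i\in\cT^v\}$, $v\in\cT$, together with the singletons and $\varnothing$, form $T_n$.

\begin{thm}[Embedding]\label{thmembed}
For every $\alpha>0$, the RE hierarchy with dislocation measure $\kappa$ can be constructed jointly with $\cT_{(\alpha,\nu)}$ and points $\Sigma_i\in\cT_{(\alpha,\nu)}$, $i\ge1$, that embed it.
\end{thm}

The main theorem has two further hypotheses:
\begin{gather}
\nu_j=\nu_m\qquad\mbox{for some $m\ge1$ and all $j\ge m$},\label{const}\\
\nu(s_1\le1-\epsilon)=\epsilon^{-\alpha}\ell(1/\epsilon)\qquad\mbox{as $\epsilon\downarrow0$, with $\alpha\in(0,1)$ and $\ell$ slowly varying}.\label{regvar}
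\end{gather}

\begin{thm}[Scaling limit]\label{thmmain}
Under {\rm(\ref{const})} and {\rm(\ref{regvar})}, the construction in Theorem \ref{thmembed} satisfies
$$\frac{T_n^\circ}{n^\alpha\ell(n)\Gamma(1-\alpha)}\longrightarrow\cT_{(\alpha,\nu)}\qquad\mbox{almost surely, for the Gromov--Hausdorff distance.}$$
\end{thm}

Chen and Winkel obtain convergence in probability, assuming also that $\int\sum_{i\ge2}s_i|\log s_i|^\varrho\,\nu(d\fs)<\infty$ for some $\varrho>0$. They sample the $\Sigma_i$ by recursive spinal decompositions and count exceptional branch points by constrained paintboxes and renewal theory. They then extend the convergence of reduced trees and the tightness estimates that Haas, Miermont, Pitman and Winkel \cite{HMPW} developed for the exchangeable case.

A second route, which needs no logarithmic moment, is due to Pitman, Rizzolo and Winkel \cite{PRW}. It rests on the general invariance principle of Haas and Miermont \cite{HM12} and gives convergence in distribution; see \cite{BCR} for a wider framework. Almost sure convergence is known for particular growth rules, including Marchal's algorithm \cite{CH} and the alpha-gamma model \cite{Sen}. To our knowledge it is new in the generality of Theorem \ref{thmmain}.

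Our proof runs an exchangeable fragmentation on a second copy of $\bN$, driven by the same partitions shifted by $m$. The CRT is the genealogical tree of this copy. A deterministic inequality compares block sizes in the two copies. One application of dominated convergence then gives all distances in $T_n^\circ$ at once, so there is no separate treatment of reduced trees and tightness.

Several ingredients come from earlier work. Comparing RE labels with an exchangeable sample is the idea of \cite[Procedure 3]{CW}, and the exchangeability of all but the first few labels is used in \cite[Section 2]{CW}. The Poissonian construction is Bertoin's \cite{Ber}, in the order-preserving form of \cite{CW,PRW}. Gnedin, Pitman and Yor \cite[Section 6.3]{GPY} and Barbour and Gnedin \cite{BG} approximate the number of parts of a regenerative composition by its compensator, as we do for the number of splits along a spine. The use of reverse martingales for exchangeable partitions goes back to Kingman \cite{Kin}.

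\subsection{The $(\alpha,\theta)$-model}

The proof uses restricted exchangeability only through the effect of the shift on $\kappa$. It therefore applies to the $(\alpha,\theta)$-trees $T_n^{\alpha,\theta}$ of Pitman and Winkel \cite{PW}, recalled in Section \ref{secat}. This gives \cite[Conjecture 1]{PW}, except for the boundary case $\theta=0$, which we do not treat.

\begin{cor}\label{corat}
For $0<\alpha<1$ and $\theta>0$, the trees $n^{-\alpha}T_n^{\alpha,\theta,\circ}$ converge almost surely, for the Gromov--Hausdorff distance, to the CRT $\cT^{\alpha,\theta}$ of {\rm\cite{PW}}.
\end{cor}

\subsection{Structure of this paper}

\begin{itemize}
\item Section \ref{secembed} constructs the coupling and proves Theorem \ref{thmembed}. Its last subsection removes hypothesis (\ref{const}) and is not needed for Theorem \ref{thmmain}.
\item Section \ref{secscaling} proves Theorem \ref{thmmain}.
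\item Section \ref{secat} deduces Corollary \ref{corat}.
\end{itemize}

\section{The shift coupling, proof of Theorem \ref{thmembed}}\label{secembed}

\subsection{Exchangeable fragmentations and self-similar CRTs}\label{secfacts}

Put $\kappa^*=\int\kappa_\fs\,\nu(d\fs)$ and
$$\lambda_n^*=\kappa^*(\Pi|_n\ne\one_{[n]})=\int\Big(1-\sum_is_i^n\Big)\nu(d\fs)\le n\int(1-s_1)\,\nu(d\fs)<\infty.$$
The $\kappa^*$-fragmentation $F^*$ is Bertoin's exchangeable homogeneous fragmentation with dislocation measure $\nu$ and no erosion. We run it on a copy $\bN^*=\{1^*,2^*,\ldots\}$ of $\bN$. Let $\tau(x,y)$ be the time at which labels $x$ and $y$ are separated, with $\tau(x,x)=\infty$. We use two standard facts, which amount to the definition of the limit tree.

\begin{enumerate}
\item[(F1)] Almost surely, for all $x\in\bN^*$ and $t\ge0$, the block of $F^*(t)$ containing $x$ has an asymptotic frequency $X_x(t)>0$. For each $t$, the frequencies of the blocks sum to $1$ a.s. See \cite[Section 3.2]{Ber}; $-\log X_x$ is a subordinator, which is not killed because $\nu(\sum_is_i<1)=0$.

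\item[(F2)] For $\alpha>0$, there is a.s.\ a compact $\bR$-tree $(\cT,d)$, with root $\rho$ and points $\Sigma_x$, $x\in\bN^*$, such that the union of the spines $[[\rho,\Sigma_x]]$ is dense and the last common ancestor $\Sigma_x\wedge\Sigma_y$ has height
\begin{equation}\label{height}
d(\rho,\Sigma_x\wedge\Sigma_y)=h(x,y):=\int_0^{\tau(x,y)}X_x(t)^\alpha\,dt.
\end{equation}
This tree is $\cT_{(\alpha,\nu)}$, and its mass measure is the limit of the empirical measures of the $\Sigma_x$. See \cite{HM04} and \cite[Section 3]{Ste}; the integral is the time change from homogeneous to self-similar fragmentations.
\end{enumerate}

\subsection{One fragmentation for two sets of labels}\label{seccoupling}

Assume (\ref{const}) until Section \ref{secgeneral}. Define the \emph{shift} $\sigma\Pi\in\cP$ by putting $i$ and $j$ in the same block when $m+i$ and $m+j$ are in the same block of $\Pi$.

\begin{lemm}\label{lmshift}
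The image of $\kappa$ under $\sigma$ is $\kappa^*$, and $\kappa$-a.e.\ partition has only infinite blocks.
\end{lemm}

\begin{proof}
The factor $\sum_is_i^j(1-s_i)$ in (\ref{kappa}) is positive $\nu_j$-a.e. Hence $\sum_is_i=1$ holds $\nu_j$-a.e. For such $\fs$, all blocks are infinite $\kappa_\fs$-a.s., and the factor equals $\kappa_\fs(\cP^j)$. Since $\kappa_\fs(\{\one_\bN\})=0$ when $s_1<1$, hypothesis (\ref{const}) gives
$$\kappa=\sum_{j<m}\int\kappa_\fs(\cdot\cap\cP^j)\,\nu_j(d\fs)+\int\kappa_\fs(\cdot\cap\cP^{\one_{[m]}})\,\nu_m(d\fs).$$
The events in this formula depend only on $\Pi|_m$. Under $\kappa_\fs$, the shift $\sigma\Pi$ is independent of $\Pi|_m$ and has law $\kappa_\fs$. So the image of $\kappa$ is $\sum_{j\ge1}\int\kappa_\fs(\cP^j)\kappa_\fs\,\nu_j(d\fs)=\kappa^*$.
\end{proof}

Call the labels in $\bN$ \emph{plain} and those in $\bN^*$ \emph{starred}. Order $L=\bN\cup\bN^*$ by $1<1^*<2<2^*<\cdots$, and let $L_n=[n]\cup[n]^*$. Within a set $B\subseteq L$, we assign \emph{positions} as follows:
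\begin{center}
the $r$th smallest plain label has position $r$;\\
the $r$th smallest starred label has position $m+r$.
\end{center}
To \emph{split $B$ by $\Pi\in\cP$} means to keep two labels together if and only if their positions, which may coincide, lie in the same block of $\Pi$.

Let $\Xi_x$, $x\in L$, be independent Poisson point processes with intensity $dt\,\kappa(d\Pi)$. Start from the single block $L_n$. At each atom $(t,\Pi)$ of $\Xi_x$, $x\in L_n$, split by $\Pi$ the block whose least element is $x$, if there is one. Only atoms with $\Pi|_{n+m}\ne\one_{[n+m]}$ have any effect, and these arrive at finite rate. We thus obtain a Markov chain on the partitions of $L_n$. The position of a label depends only on the smaller labels in its block, so these chains are consistent in $n$. They define a refining process $(G(t),t\ge0)$ of partitions of $L$.

Whatever its starred labels are, the plain labels of a block split according to $\pi$ at rate $\kappa(\cP^\pi)$. Whatever its plain labels are, its starred labels split according to $\pi$ at rate $\kappa(\sigma\Pi\in\cP^\pi)=\kappa^*(\cP^\pi)$. So we may and do take
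$$F=G|_{\bN},\qquad F^*=G|_{\bN^*}.$$
Write $B_x(t)$ for the block of $G(t)$ containing $x\in L$, and $\tau(x,y)$ for separation times in $G$.

\begin{lemm}\label{lmstars}
Almost surely, every block of $G(t)$, for every $t\ge0$, contains a starred label.
\end{lemm}

\begin{proof}
Fix $k\in\bN$. Let $e_0=0$, and let $e_1<e_2<\cdots\to\infty$ be the times of the atoms of $\Xi_x$, $x\in L_k$, with $\Pi|_{k+m}\ne\one_{[k+m]}$ (with $e_1=\infty$ if there are none). Suppose that $B_k(e_r)$ contains starred labels, as it does for $r=0$, and let $y$ be the least one. While $k$ and $y$ are together, their block has its least element in $L_k$, the position of $k$ is at most $k$, and that of $y$ is $m+1$. So they are not separated before $e_{r+1}$.

The block $B_k(e_{r+1}-)$ thus contains $B_y(e_{r+1})$, and so has infinitely many starred labels by (F1). These fill all positions greater than $m$. If this block is split by $\Pi$ at time $e_{r+1}$, every piece receives starred labels, because the blocks of $\Pi$ are infinite. Induction on $r$ completes the proof.
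\end{proof}

Hence, for all $x\in L$ and $t\ge0$, we have $X_x(t):=\lim_nn^{-1}\#(B_x(t)\cap[n]^*)>0$. We define $h(x,y)$ for all $x,y\in L$ by the integral in (\ref{height}).

\begin{proof}[Proof of Theorem \ref{thmembed} under {\rm(\ref{const})}]
Let $\cT$ be the tree of $F^*$ given by (F2). For $x\in L$ and $t\ge0$, pick a starred label $x'\in B_x(t)$, and let $v_x(t)$ be the point of $[[\rho,\Sigma_{x'}]]$ at height $\int_0^tX_x(u)^\alpha du$. By (\ref{height}), the choice of $x'$ is immaterial. The path $v_x$ moves continuously and strictly away from $\rho$. As $\cT$ is compact, it has a limit $\Sigma_x=v_x(\infty)$, which for starred $x$ is the point already so named.

The paths $v_x$ and $v_y$ agree up to time $\tau(x,y)$. If $t>\tau(x,y)$, then starred labels $x'\in B_x(t)$ and $y'\in B_y(t)$ satisfy $\tau(x',y')=\tau(x,y)$. So $v_x(t)$ and $v_y(t)$ lie on different branches above $v_x(\tau(x,y))$. Therefore $\Sigma_x\wedge\Sigma_y=v_x(\tau(x,y))$, and (\ref{height}) holds for all $x,y\in L$.

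For $i\in[n]$, the ancestors of $\Sigma_i$ are the points $v=v_i(t)$, $t\in[0,\infty]$, and for these
$$\{j\in[n]\colon\Sigma_j\in\cT^v\}=\{j\in[n]\colon\tau(i,j)\ge t\}.$$
As $t$ varies, these sets are exactly the blocks containing $i$ that $F|_n$ visits.
\end{proof}

\subsection{Embedding for general sequences $(\nu_j)$}\label{secgeneral}

\begin{proof}[Proof of Theorem \ref{thmembed} without {\rm(\ref{const})}]
In the definitions of the shift and of splitting by $\Pi$, replace $m$ by $m(\Pi)=j+1$ for $\Pi\in\cP^j$. Since $\cP^j$ depends only on $\Pi|_{j+1}$, Lemma \ref{lmshift} follows directly from (\ref{kappa}) by the same independence argument.

Let $E_n$ be the set of $\Pi$ for which the positions $1,\ldots,n$ and $m(\Pi)+1,\ldots,m(\Pi)+n$ are not all in one block. The rest of Section \ref{seccoupling} applies with $E_n$ in place of $\{\Pi|_{n+m}\ne\one_{[n+m]}\}$, provided that $\kappa(E_n)<\infty$. Now
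$$\kappa(E_n)\le\lambda_n+\lambda_n^*+\kappa(E_1),\qquad\kappa(E_1)=\sum_{j\ge1}\int\sum_is_i^j(1-s_i)^2\,\nu_j(d\fs).$$
The term $j=1$ is at most $\lambda_2$. For $j\ge2$, the integrand is at most $5(1-s_1)\sum_is_i^j(1-s_i)$. This is clear if $s_1\le1/2$, and otherwise follows from $\sum_{i\ge2}s_i^j\le s_1^{j-2}(1-s_1)^2\le4s_1^j(1-s_1)^2$. Hence $\kappa(E_1)\le\lambda_2+5\int(1-s_1)\,\nu(d\fs)<\infty$.
\end{proof}

\section{Scaling limits, proof of Theorem \ref{thmmain}}\label{secscaling}

We now assume (\ref{const}) and (\ref{regvar}) and work with the coupling of Section \ref{seccoupling}.

We first identify the normalisation. A partition splits $[n+m]$ if and only if it splits $[m+1]$ or $\{m+1,\ldots,m+n\}$. So Lemma \ref{lmshift} gives $\lambda_n^*\le\lambda_{n+m}\le\lambda_n^*+\lambda_{m+1}$. Since $\sum_{i\ge2}s_i^n\le1-s_1$,
$$\lambda_n^*=\int(1-s_1^n)\,\nu(d\fs)+O(1)=n\int_0^\infty e^{-nu}\,\nu(s_1\le e^{-u})\,du+O(1).$$
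Here $\nu(s_1\le e^{-u})\sim u^{-\alpha}\ell(1/u)$ as $u\downarrow0$, so Karamata's Abelian theorem \cite[Section 1.7]{BGT} yields
\begin{equation}\label{lambda}
\lambda_n\sim\Gamma(1-\alpha)n^\alpha\ell(n).
\end{equation}
The uniform convergence theorem and Potter's bound \cite[Theorems 1.5.2 and 1.5.6]{BGT}, applied to the non-decreasing sequence $(\lambda_n)$, give a constant $C$ such that
\begin{equation}\label{potter}
\max_{1\le k\le n}\Big|\frac{\lambda_k}{\lambda_n}-\Big(\frac kn\Big)^\alpha\Big|\to0,
\qquad\frac{\lambda_k}{\lambda_n}\le C\Big(\frac kn\Big)^{\alpha/2}\quad\mbox{for large $n$ and $1\le k\le n$.}
\end{equation}

\subsection{Block sizes and numbers of splits}

For $x\in L_n$, let
$$N_x^n(t)=\#(B_x(t)\cap[n]),\qquad M_x^n(t)=\#(B_x(t)\cap[n]^*),$$
and let $J_x^n(t)$ be the number of jumps of $N_x^n$ up to time $t\in[0,\infty]$. The following deterministic inequality is the purpose of the coupling.

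\begin{lemm}\label{lmcompare}
For all $n\ge1$, $x\in L_n$ and $t\ge0$, we have $-m\le M_x^n(t)-N_x^n(t)\le mJ_x^n(t)$.
\end{lemm}

\begin{proof}
Both counts start at $n$. Consider a split by $\Pi$ that takes $(N_x^n,M_x^n)$ from $(a,b)$ to $(a',b')$, where inductively $a\le b+m$. Before the split, the labels being counted have positions $P=\{1,\ldots,a\}$ and $Q=\{m+1,\ldots,m+b\}$. So $a'=\#(P\cap D)$ and $b'=\#(Q\cap D)$ for the same block $D$ of $\Pi$. Hence
$$a'-b'\le\#(P\setminus Q)\le m,\qquad b'-a'\le\#(Q\setminus P)\le(b-a)+m.$$
The first inequality preserves the lower bound. The second shows that $M_x^n-N_x^n$ increases by at most $m$ when $N_x^n$ jumps. It cannot increase at other times, since $M_x^n$ is non-increasing.
\end{proof}

\begin{lemm}\label{lmenvelope}
Let $c=\lambda_2^*/4>0$. There is an a.s.\ finite random variable $W$ such that for all $n\ge2$, $x\in L_n$ and $t\ge0$,
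$$N_x^n(t)\le m+1+nWe^{-ct},\qquad X_x(t)\le We^{-ct}.$$
\end{lemm}

\begin{proof}
Let $U_n(t)$ be the proportion of the $\binom n2$ pairs in $[n]^*$ that are not yet separated at time $t$. By exchangeability, $U_n(t)$ is the conditional expectation of $U_2(t)$ given the events of $F^*(t)$ that are invariant under permutations of $[n]^*$. So $(U_n(t),n\ge2)$ is a reverse martingale, with mean $e^{-4ct}$. Doob's maximal inequality gives
$$\bP\Big(\sup_nU_n(t)>e^{-2ct}\Big)\le e^{-2ct}.$$
Apply the Borel--Cantelli lemma along integer $t$. Since $U_n$ is non-increasing in $t$ and bounded by $1$, we find that $W^2:=\sup_{n,t}e^{2ct}U_n(t)$ is finite a.s.

A block containing $b\ge1$ labels of $[n]^*$ satisfies $((b-1)/n)^2\le\binom b2/\binom n2\le U_n(t)$. Hence $M_x^n(t)\le1+nWe^{-ct}$. Lemma \ref{lmcompare} gives the first claim. Dividing by $n$ and letting $n\to\infty$ gives the second.
\end{proof}

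The process $J_x^n$ counts certain transitions of the finite Markov chain $G|_{L_n}$. Its compensator $A_x^n$ is the time integral of their rate. This rate is at most $\lambda_{n+m}$, because at each time only one of the Poisson processes acts on the block of $x$. For a plain label $i\in[n]$, a jump occurs exactly when $B_i\cap[n]$ splits, so
\begin{equation}\label{comp}
A_i^n(t)=\int_0^t\lambda_{N_i^n(u)}\,du.
\end{equation}

\begin{lemm}\label{lmconc}
Let $t_n=(\log n)^2$. Almost surely, for all large $n$,
$$|J_x^n(t)-A_x^n(t)|\le\lambda_{n+m}^{3/4}\qquad\mbox{for all $x\in L_n$ and $t\le t_n$.}$$
\end{lemm}

\begin{proof}
Take $n$ so large that $\Lambda:=\lambda_{n+m}\ge1$, and let $z=\pm\Lambda^{-1/2}$. The process $Z=\exp(zJ_x^n-(e^z-1)A_x^n)$ is a positive martingale started from $1$. Since $e^z-1-z\le z^2$ and $A_x^n(t)\le\Lambda t$, we have $\log Z\ge z(J_x^n-A_x^n)-t_n$ on $[0,t_n]$. Apply Doob's inequality for both signs and all $2n$ labels. It shows that the bound fails for $n$ with probability at most $4n\exp(t_n-\lambda_{n+m}^{1/4})$, which is summable by (\ref{lambda}).
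\end{proof}

\begin{cor}\label{corfreq}
Almost surely, for Lebesgue-a.e.\ $t\ge0$,
$$\max_{x\in L_n}\big|n^{-1}N_x^n(t)-X_x(t)\big|\to0.$$
\end{cor}

\begin{proof}
By (F1) and Fubini's theorem, a.s.\ the frequencies of $F^*(t)$ sum to $1$ for a.e.\ $t$. For such $t$, Scheff\'e's lemma gives the claim with $M_x^n$ in place of $N_x^n$. By Lemmas \ref{lmcompare} and \ref{lmconc}, for large $n$,
$$\max_{x\in L_n}|M_x^n(t)-N_x^n(t)|\le m\big(1+t\lambda_{n+m}+\lambda_{n+m}^{3/4}\big).$$
This is $o(n)$ because $\alpha<1$.
\end{proof}

\subsection{Uniform convergence of heights}

For $i,j\in[n]$, let $h_n(i,j)$ be the height in $T_n^\circ$ of the last common ancestor of the leaves $\{i\}$ and $\{j\}$. Equivalently, it is the number of sets in $T_n$ that contain both $i$ and $j$.

\begin{prop}\label{propheights}
Almost surely, $\displaystyle\varepsilon_n:=\max_{i,j\in[n]}\big|\lambda_n^{-1}h_n(i,j)-h(i,j)\big|\to0$.
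\end{prop}

\begin{proof}
Up to and including time $\tau(i,j)$, the chain $F|_n$ visits $J_i^n(\tau(i,j))+1$ blocks that contain $i$. These are the sets counted by $h_n(i,j)$, with at most one exception: the block entered at time $\tau(i,j)<\infty$ is not counted, and for $i=j$ the singleton $\{i\}$ may not be visited. So $|h_n(i,j)-J_i^n(\tau(i,j))|\le2$.

For large $n$ we have $nWe^{-ct_n}<1$, so Lemma \ref{lmenvelope} gives $N_i^n(t_n)\le m+1$ for all $i\in[n]$. Each $N_i^n$ then has at most $m$ jumps after time $t_n$. We use Lemma \ref{lmconc} and (\ref{comp}) at time $\min(\tau(i,j),t_n)$, and bound the remainder of the integral (\ref{height}) by Lemma \ref{lmenvelope}. For large $n$, this gives
$$\varepsilon_n\le\frac{m+2+\lambda_{n+m}^{3/4}}{\lambda_n}+W^\alpha\int_{t_n}^\infty e^{-\alpha ct}\,dt+\int_0^{t_n}\delta_n(t)\,dt,
\qquad\delta_n(t):=\max_{i\in[n]}\Big|\frac{\lambda_{N_i^n(t)}}{\lambda_n}-X_i(t)^\alpha\Big|.$$
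The first two terms tend to $0$. By Corollary \ref{corfreq} and the first part of (\ref{potter}), $\delta_n(t)\to0$ for a.e.\ $t$. For $t\le t_n$ we have $1/n\le e^{-\sqrt t}$, so Lemma \ref{lmenvelope} bounds both $N_i^n(t)/n$ and $X_i(t)$ by
$$g(t)=(m+1)e^{-\sqrt t}+We^{-ct}.$$
The second part of (\ref{potter}) and $X_i\le1$ now give $\delta_n\le(C+1)g^{\alpha/2}$ on $[0,t_n]$. As $g^{\alpha/2}$ is integrable on $[0,\infty)$, the third term tends to $0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

\begin{proof}
Let $\cR_n=\bigcup_{i\in[n]}[[\rho,\Sigma_i]]$. For $i\in[n]$ and $u\ge0$, let $p_i(u)$ be the ancestor of $\Sigma_i$ at height $\min(u,h(i,i))$. These points cover $\cR_n$, and
$$d(p_i(u),p_j(w))=\min(u,h(i,i))+\min(w,h(j,j))-2\min(u,w,h(i,j)).$$
The tree $T_n^\circ/\lambda_n$ has the same description with $h_n/\lambda_n$ in place of $h$. Matching points with the same parameters $(i,u)$ gives a correspondence that pairs the roots and has distortion at most $4\varepsilon_n$. By Proposition \ref{propheights},
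$$d_{\rm GH}(T_n^\circ/\lambda_n,\cR_n)\le2\varepsilon_n\to0\qquad\mbox{a.s.}$$

Now let $x\in\bN^*$. Since $X_x(t)>0$, Corollary \ref{corfreq} shows that for a.e.\ $t$ the block $B_x(t)$ contains a plain label $i$. Then $v_x(t)=v_i(t)\in\cR_i$. So the closure of $\bigcup_n\cR_n$ contains $[[\rho,\Sigma_x]]$ for every $x\in\bN^*$, and equals $\cT$ by (F2). An increasing sequence of sets with dense union in a compact space converges to that space for the Hausdorff distance. Hence $T_n^\circ/\lambda_n\to\cT$ a.s., and (\ref{lambda}) completes the proof.
\end{proof}

\section{The $(\alpha,\theta)$-model, proof of Corollary \ref{corat}}\label{secat}

The trees $T_n^{\alpha,\theta}$ are binary and grow as follows \cite[Definition 3]{PW}. Let $n\ge2$ and let the first split be $\pi=\{\pi_1,\pi_2\}$, with $1\in\pi_1$ and block sizes $n_1,n_2$. Leaf $n+1$ is attached to the root edge, sent into the first subtree, or sent into the second, with respective weights $\alpha$, $n_1-1+\theta$ and $n_2-\alpha$. The rule is applied recursively in the chosen subtree; in a subtree with one leaf, the only edge is used. This is a consistent labelled Markov branching model.

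\begin{proof}[Proof of Corollary \ref{corat}]
Put $w(\pi)=\alpha$ if $1$ and $2$ share a block of $\pi$, and $w(\pi)=\theta$ otherwise. By induction on $n$, the first split equals $\pi$ with probability
$$P_n(\pi)=w(\pi)\,\frac{\Gamma(n_1-1+\theta)\Gamma(n_2-\alpha)}{\Gamma(1-\alpha)\Gamma(n-1+\theta)}.$$
Let $\beta_u$ be the law of the partition in which each $r\ge2$ independently joins the block of $1$ with probability $u$, and a second block otherwise. Define
$$\kappa(d\Pi)=\frac{w(\Pi)}{\Gamma(1-\alpha)}\int_0^1\beta_u(d\Pi)\,u^{\theta-1}(1-u)^{-\alpha-1}\,du.$$
A beta integral gives $\kappa(\cP^\pi)=\lambda_nP_n(\pi)$ with $\lambda_n=\Gamma(n-1+\theta)/\Gamma(n-1+\theta-\alpha)<\infty$. So $(T_n^{\alpha,\theta},n\ge1)$ is the sequence of trees of the $\kappa$-fragmentation.

Take $m=2$. Under $\beta_u$, both blocks are infinite, and $\sigma\Pi$ is a paintbox with frequencies $u$ and $1-u$, independent of $w(\Pi)$. So the conclusions of Lemma \ref{lmshift} hold, with $\nu$ the image of
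$$\frac{\alpha u+\theta(1-u)}{\Gamma(1-\alpha)}\,u^{\theta-1}(1-u)^{-\alpha-1}\,du$$
under $u\mapsto(\max(u,1-u),\min(u,1-u),0,\ldots)$. This is the dislocation measure in \cite[Theorem 4]{PW}. Conditions (\ref{standing}) and (\ref{regvar}) hold, with $\ell\to1/\Gamma(1-\alpha)$.

Sections \ref{seccoupling} and \ref{secscaling} use (\ref{kappa}) and (\ref{const}) only through Lemma \ref{lmshift}. Hence $n^{-\alpha}T_n^{\alpha,\theta,\circ}\to\cT_{(\alpha,\nu)}$ a.s. Finally, $\cT^{\alpha,\theta}$ is defined in \cite[Theorem 3]{PW} as the limit as $k\to\infty$ of the scaling limits of the subtrees spanned by leaves $1,\ldots,k$. By Proposition \ref{propheights}, these scaling limits are the trees $\cR_k$, so $\cT^{\alpha,\theta}=\cT_{(\alpha,\nu)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} A.~D. Barbour and A.~V. Gnedin. Regenerative compositions in the case of slow variation. \emph{Stochastic Process. Appl.}, 116:1012--1047, 2006.

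\bibitem{Ber} J.~Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

\bibitem{BCR} J.~Bertoin, N.~Curien, and A.~Riera. Self-similar Markov trees and scaling limits. arXiv:2407.07888, 2024.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CFW} B.~Chen, D.~Ford, and M.~Winkel. A new family of Markov branching trees: the alpha-gamma model. \emph{Electron. J. Probab.}, 14:400--430, 2009.

\bibitem{CW} B.~Chen and M.~Winkel. Restricted exchangeable partitions and embedding of associated hierarchies in continuum random trees. arXiv:0911.5647.

\bibitem{CH} N.~Curien and B.~Haas. The stable trees are nested. \emph{Probab. Theory Related Fields}, 157:847--883, 2013.

\bibitem{Ford} D.~J. Ford. Probabilities on cladograms: introduction to the alpha model. arXiv:math/0511246, 2005.

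\bibitem{GPY} A.~Gnedin, J.~Pitman, and M.~Yor. Asymptotic laws for compositions derived from transformed subordinators. \emph{Ann. Probab.}, 34:468--492, 2006.

\bibitem{HM04} B.~Haas and G.~Miermont. The genealogy of self-similar fragmentations with negative index as a continuum random tree. \emph{Electron. J. Probab.}, 9:57--97, 2004.

\bibitem{HM12} B.~Haas and G.~Miermont. Scaling limits of Markov branching trees with applications to Galton--Watson and random unordered trees. \emph{Ann. Probab.}, 40:2589--2666, 2012.

\bibitem{HMPW} B.~Haas, G.~Miermont, J.~Pitman, and M.~Winkel. Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models. \emph{Ann. Probab.}, 36:1790--1837, 2008.

\bibitem{Kin} J.~F.~C. Kingman. The coalescent. \emph{Stochastic Process. Appl.}, 13:235--248, 1982.

\bibitem{PRW} J.~Pitman, D.~Rizzolo, and M.~Winkel. Regenerative tree growth: structural results and convergence. \emph{Electron. J. Probab.}, 19(70):1--27, 2014.

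\bibitem{PW} J.~Pitman and M.~Winkel. Regenerative tree growth: binary self-similar continuum random trees and Poisson--Dirichlet compositions. \emph{Ann. Probab.}, 37:1999--2041, 2009.

\bibitem{Sen} D.~S\'enizergues. Growing random graphs with a preferential attachment structure. arXiv:2002.09999, 2020.

\bibitem{Ste} R.~Stephenson. General fragmentation trees. \emph{Electron. J. Probab.}, 18(101):1--45, 2013.

\end{thebibliography}

\end{document}
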